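\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\Fan}{\mathsf{F}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Ap}{\mathsf{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Robust mixing times for minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minor-closed classes of graphs on which the mixing time of reversible random walks is robust, meaning that a bounded change of the weights changes it by a bounded factor. They are exactly the classes that exclude an apex forest and a chain of fans. We also show that robustness fails already for the simple random walk on planar graphs of maximum degree $3$ and pathwidth at most $3$.
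\end{abstract}

\maketitle

\section{Introduction}

A standard way of analyzing a reversible Markov chain is to compare it with a simpler chain on the same graph~\cite{DS93}. The method works well for the spectral gap and for effective resistances. These quantities have variational descriptions, so they change by a bounded factor when every edge weight does. A quantity with this property is called \emph{robust}.

The total variation mixing time is not robust in general. Ding and Peres~\cite{DP13} constructed $n$-vertex graphs of bounded degree on which a bounded change of the weights changes the mixing time by a factor of order $\log n/\log\log n$. Hermon and Peres~\cite{HP18} obtained the optimal order $\log n$, and Hermon and Kozma~\cite{HK24} found examples among Cayley graphs.

In the positive direction, Peres and Sousi~\cite{PS15} proved that the mixing time is robust on trees with arbitrary weights. Addario-Berry and Roberts~\cite{AR18} proved robustness for graphs of bounded degree, with bounded weights, that are roughly isometric to trees. The examples of~\cite{DP13,HP18} are built around expanders, so there is a wide gap between the two kinds of results. As far as we know, it was open whether the theorem on trees extends to planar graphs, to graphs of bounded treewidth, or to graphs of bounded pathwidth. All of these are instances of one question: on which minor-closed classes is the mixing time robust?

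\subsection*{Our contribution.}
We answer this question completely (Theorem~\ref{thm:main}). There are exactly two obstructions: binary trees with an additional vertex adjacent to all leaves, and chains of fans. The first obstruction is an adaptation of the construction of Ding and Peres. The second one is path-like, and it shows that the three extensions mentioned above all fail. It can even be realized by the simple random walk on a graph of maximum degree $3$ (Theorem~\ref{thm:simple}).

Most of the work lies in showing that there are no other obstructions. Following~\cite{PS15}, we replace mixing times by hitting times. We then decompose the graph recursively to a bounded depth, using the structure theorem for graphs without a large ladder minor~\cite{HJMSW22}. We can afford to lose a constant factor at each level. The difficulty is that one level may consist of an arbitrarily long sequence of blocks, from which the walk can escape to vertices removed at earlier levels. The probability of crossing such a sequence is not robust. We show that the error caused by this can be charged to the event of escaping, which happens only once.

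\section{Preliminaries}

We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ that depends only on the numerical parameters of the statement being proved.

\subsection*{Graphs and minors.}
Graphs are finite and simple. The \emph{neighbors} of a vertex set are the vertices outside it that are adjacent to it. A \emph{block} is a maximal connected subgraph without a cutvertex. We use three families of graphs.
\begin{itemize}
\item The \emph{fan} $\Fan_n$ consists of a path $v_1\ldots v_n$ and a \emph{hub}, which is joined to every $v_j$ by an edge called a \emph{spoke}.
\item The \emph{fan chain} $\Ch_{n,\ell}$ is obtained from $\ell$ copies of $\Fan_n$ by identifying the hub of each copy with the vertex $v_1$ of the next one. We write $\Ch_t=\Ch_{t,t}$.
\item The \emph{apex tree} $\Ap_t$ is the complete binary tree of height $t$, together with one more vertex adjacent to all its leaves.
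\end{itemize}
The minors of apex trees are the \emph{apex forests}, that is, the graphs that become forests after deleting at most one vertex.

A proper coloring is \emph{block-centered} if every $2$-connected subgraph has a color that occurs in it exactly once. In such a coloring every block has a uniquely colored vertex. A \emph{ladder} is a $2\times n$ grid.

\begin{thm}[\cite{HJMSW22}]\label{thm:ladder}
For every ladder there is $d$ such that every graph without this ladder as a minor has a block-centered coloring with $d$ colors.
\end{thm}

Contracting one rail of a ladder yields a fan. Doing so on consecutive segments, on alternating rails, shows that every fan chain is a minor of a ladder. Hence Theorem~\ref{thm:ladder} applies to graphs that exclude a fan or a fan chain.

\subsection*{Random walks.}
Let $G$ be a connected graph with at least two vertices. A \emph{weighting} $c$ gives every edge $xy$ a weight $c(xy)>0$ and every vertex a loop weight $c(xx)\geq0$; we put $c(xy)=0$ for the other pairs. Let $m(x)=\sum_y c(xy)$. The random walk moves from $x$ to $y$ with probability $c(xy)/m(x)$, and its stationary distribution $\pi$ is proportional to $m$. Every finite irreducible reversible chain arises in this way.

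The \emph{lazy} walk stays put with probability $1/2$ and otherwise makes a step. We write $\tmix(c)$ for the first time at which the lazy walk is within total variation distance $1/4$ of $\pi$, from every starting vertex. Let $\tau_A$ be the hitting time of a set $A$ by the non-lazy walk, and let
\[
\thit(c,\alpha)=\max\{\Ex_x\tau_A : x\in V(G),\ \pi(A)\geq\alpha\}.
\]

\begin{thm}[\cite{PS15}, see also \cite{Oli12}]\label{thm:PS}
For every $0<\alpha<1/2$ we have $\thit(c,\alpha)\lesssim\tmix(c)\lesssim\thit(c,\alpha)$, with constants that depend only on $\alpha$.
\end{thm}

\subsection*{Networks.}
The rest of this section is standard potential theory; see~\cite{LP16} for background. A \emph{network} $N=(G,c,\kappa,m)$ is a graph with positive \emph{conductances} $c$ on its edges, and with nonnegative \emph{killing} $\kappa$ and \emph{mass} $m$ on its vertices. Writing $\ip{f}{f'}=\sum_xf(x)f'(x)$, its Laplacian and energy are
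\begin{align*}
(Lf)(x)&=\kappa(x)f(x)+\sum_y c(xy)(f(x)-f(y)),\\
\En(f)&=\ip{f}{Lf}=\ip{\kappa}{f^2}+\sum_{xy\in E(G)}c(xy)(f(x)-f(y))^2 .
\end{align*}
The network is \emph{killed} if every component has a vertex with positive killing. In this case the \emph{maximum principle} holds: if $Lf\geq0$ on a set and $f\geq0$ outside it, then $f\geq0$ everywhere. The \emph{Green function} $g=L^{-1}$ is symmetric and satisfies
\[
0\leq g(x,y)\leq g(y,y),\qquad g\kappa=1,\qquad 1/g(y,y)=\min\{\En(f):f(y)=1\}.
\]
We define
\[
u_N=gm,\qquad U(N)=\max_x u_N(x),\qquad \Lambda(N)=\max_{f\neq0}\ \ip{m}{f^2}/\En(f),
\]
with value $0$ for the empty network. We call $U(N)$ the \emph{exit time} of $N$. Since $\Lambda(N)$ is an eigenvalue of the nonnegative matrix $g\cdot\mathrm{diag}(m)$, whose row sums are given by $u_N$, we have $\Lambda(N)\leq U(N)$.

A network $N'$ is a \emph{$K$-perturbation} of $N$ if it has the same graph and the same masses, and $c/K\leq c'\leq Kc$ and $\kappa/K\leq\kappa'\leq K\kappa$. Primed symbols always refer to the perturbed object. The two energies agree within a factor $K$, and therefore
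\begin{equation}\label{eq:lambda}
\Lambda(N')\leq K\Lambda(N)\leq K\,U(N).
\end{equation}

\subsection*{Grounding and traces.}
Let $Z\subseteq V(G)$. The network $N-Z$, obtained by \emph{grounding} $Z$, has graph $G-Z$, and the killing at $x$ is increased by $\sum_{a\in Z}c(xa)$. If $N$ comes from a weighting, with $\kappa=0$, and $A\neq\emptyset$, then $u_{N-A}(x)=\Ex_x\tau_A$.

Suppose that $N-Z$ is killed. For $a\in Z$, let $h_a\geq0$ be the function that equals $1$ at $a$, vanishes on the rest of $Z$, and satisfies $Lh_a=0$ outside $Z$. We have $\sum_ah_a\leq1$. The \emph{trace} $N|Z$ is the network on $Z$ with
\[
c_Z(ab)=c(ab)+\sum_{y\notin Z}c(ay)h_b(y),\qquad
\kappa_Z(a)=\ip{\kappa}{h_a},\qquad m_Z(a)=\ip{m}{h_a}.
\]
Its Laplacian is the Schur complement of $L$. Thus traces can be taken in stages, and the energy of a function on $Z$ is the least energy of its extensions. If $N$ is killed, then $g$ and $u_N$ restrict on $Z$ to the corresponding functions of $N|Z$, while outside $Z$ we have $u_N=u_{N-Z}+\sum_a u_N(a)h_a$. Consequently
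\begin{equation}\label{eq:split}
\max\big(U(N|Z),\,U(N-Z)\big)\ \leq\ U(N)\ \leq\ U(N|Z)+U(N-Z).
\end{equation}

\section{Main results}

\subsection*{Statement of the main result.}
A weighting $c'$ is a \emph{$K$-perturbation} of a weighting $c$ if $c/K\leq c'\leq Kc$ on all edges and loops.

\begin{defi}[Robust class]
A class of graphs is \emph{robust} if for every $K\geq1$ there is $C$ with the following property. For every connected graph in the class, every weighting $c$ of it, and every $K$-perturbation $c'$ of $c$, we have $\tmix(c')\leq C\,\tmix(c)$.
\end{defi}

\begin{thm}\label{thm:main}
A minor-closed class of graphs is robust if and only if, for some $t$, it contains neither $\Ap_t$ nor $\Ch_t$.
\end{thm}

For forests this is the theorem of Peres and Sousi. Other robust classes include cacti, graphs without long cycles, graphs excluding a fixed fan as a minor, and graphs that become forests of bounded pathwidth after deleting a bounded number of vertices. On the other hand, outerplanar graphs and graphs of pathwidth $2$ are not robust, since both classes contain all fan chains.

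\subsection*{Simple random walks.}
The counterexamples behind Theorem~\ref{thm:main} use weights of very different magnitudes. Our second result shows that neither such weights nor large degrees are needed for robustness to fail.

\begin{thm}\label{thm:simple}
There are arbitrarily large planar graphs $G$ of maximum degree $3$, treewidth $2$ and pathwidth at most $3$ with the following property. If $c$ gives weight $1$ to every edge and $0$ to every loop, then doubling some of the weights yields a weighting $c'$ with
\[
\tmix(c)\geq(\log|V(G)|)^{1/4}\cdot\tmix(c').
\]
\end{thm}

Theorem~\ref{thm:simple} and the ``only if'' part of Theorem~\ref{thm:main} are proved in Section~\ref{sec:examples}. Until then we deal with the ``if'' part, and we fix $t\geq1$.

\section{The proof strategy}

We reduce the theorem to a statement about exit times. The induction will ground more and more vertices, so we need to remember where the killing comes from.

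\begin{defi}[Anchored network]
A killed network with graph $G$ is \emph{$r$-anchored} if there are a graph $G^+$, with neither $\Ap_t$ nor $\Ch_t$ as a minor, and a set $R$ of at most $r$ vertices of $G^+$, such that $G=G^+-R$ and every vertex with positive killing has a neighbor in $R$.
\end{defi}

\begin{lem}[Exit Time Lemma]
Let $N$ be an $r$-anchored network whose graph has a block-centered coloring with $d$ colors, and let $N'$ be a $K$-perturbation of $N$. Then $U(N')\lesssim U(N)$, with a constant that depends only on $t,d,r,K$.
\end{lem}

We postpone its proof to Section~\ref{sec:exit}. The other ingredient is that a bounded set of vertices can be grounded at a bounded cost. This plays the role that the central vertex of a tree plays in~\cite{PS15}. It rests on the following estimate.

\begin{lem}\label{lem:variance}
Suppose that $N-Z$ is killed and $Lf=0$ outside $Z$. Then
\[
\sum_{a\in Z}m_Z(a)f(a)^2\ \leq\ \ip{m}{f^2}+2\,U(N-Z)\,\En(f).
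\]
\end{lem}
\begin{proof}
The left side equals $\ip{m}{F}$ for $F=\sum_af(a)^2h_a$. The function $F-f^2$ vanishes on $Z$. Outside $Z$ we have $LF=Lf=0$, which gives $L(F-f^2)=e$ for
\[
e(x)=\kappa(x)f(x)^2+\sum_yc(xy)(f(x)-f(y))^2 .
\]
By symmetry of the Green function of $N-Z$ we get $\ip{m}{F-f^2}=\sum_{x\notin Z}u_{N-Z}(x)e(x)$. Finally, $\sum_xe(x)\leq2\En(f)$.
\end{proof}

\begin{lem}[Grounding Lemma]
For every killed network $N$ and vertex set $Z$,
\[
U(N)\leq|Z|\,\Lambda(N)+(2|Z|+1)\,U(N-Z).
\]
In particular, if $N'$ is a $K$-perturbation of $N$, then
\[
U(N')\leq K|Z|\,U(N)+(2|Z|+1)\,U(N'-Z).
\]
\end{lem}
\begin{proof}
For $a\in Z$, apply Lemma~\ref{lem:variance} to $f=g(\cdot,a)$, whose energy is $g(a,a)$. This gives $m_Z(a)g(a,a)\leq\Lambda(N)+2U(N-Z)$. For $b\in Z$ we have
\[
u_N(b)=\sum_{a\in Z}g(b,a)m_Z(a)\leq\sum_{a\in Z}g(a,a)m_Z(a).
\]
The first inequality now follows from~\eqref{eq:split}, and the second from~\eqref{eq:lambda}.
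\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
Let $G$ be connected and exclude $\Ap_t$ and $\Ch_t$, and let $c'$ be a $K$-perturbation of a weighting $c$. Put $N=(G,c,0,m)$, $N'=(G,c',0,m)$ and $H=\thit(c,1/(4K^2))$.

As $\Ap_t$ is planar, $G$ has bounded treewidth~\cite{RS86}. Hence there is a set $S$ of bounded size such that every component $D$ of $G-S$ has $\pi(D)\leq1/2$. A walk started in $D$ hits $S$ when it hits the complement of $D$, so $U(N-S)\leq H$. The network $N-S$ is $|S|$-anchored. By Theorem~\ref{thm:ladder} and the Exit Time Lemma, $U(N'-S)\lesssim H$.

Now let $\pi'(A)\geq1/4$. Then $\pi(A)\geq1/(4K^2)$, and so $U(N-A)\leq H$. Applying the Grounding Lemma to $N-A$ and the set $S\setminus A$, and then~\eqref{eq:split}, we get
\[
U(N'-A)\lesssim U(N-A)+U(N'-S)\lesssim H .
\]
The masses defined by $c'$ are at most $Km$, so the expected time for the perturbed walk to hit $A$ is at most $K\,U(N'-A)$. Thus $\thit(c',1/4)\lesssim H$, and Theorem~\ref{thm:PS} finishes the proof.
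\end{proof}

\section{Proof of the Exit Time Lemma}\label{sec:exit}

The Grounding Lemma removes a bounded number of vertices. We also need to remove an unbounded number of pieces in a single step. The trace of a perturbation need not be a bounded perturbation of the trace, but the next lemma bounds the discrepancy in terms of the killing. It is proved in Section~\ref{sec:reduction}.

\begin{lem}[Reduction Lemma]
For all $s,K$ there is $C$ such that the following holds. Let $N$ be a killed network with graph $G$, let $N'$ be a $K$-perturbation of $N$, and let $Z\subseteq V(G)$ be nonempty. Suppose that every component of $G-Z$ either has at most one neighbor, or has two neighbors and induces together with them a graph without an $\Fan_s$ minor. Then for all distinct $a,b\in Z$,
\begin{equation}\label{eq:close}
\kappa'_Z(a)\leq C\kappa_Z(a),\qquad c'_Z(ab)\leq C\big(c_Z(ab)+\kappa_Z(a)\big),
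\end{equation}
where the first inequality holds for every $a\in Z$, and the same is true with $N$ and $N'$ exchanged. Moreover, if $M'$ is the network $N'|Z$ equipped with the masses of $N|Z$, then
\begin{equation}\label{eq:reduce}
U(N')\leq C\big(U(M')+U(N'-Z)\big).
\end{equation}
\end{lem}

\subsection{Paths}
The Reduction Lemma will turn a sequence of blocks into a path, so we begin with this case.

\begin{lem}[Path Lemma]
Let $M$ and $M'$ be killed networks on the same path, with the same masses. Suppose that $\kappa'(a)\leq C\kappa(a)$ for every vertex $a$, that $c'(ab)\leq C(c(ab)+\kappa(a))$ for every ordered pair of adjacent vertices, and that the same holds with $M$ and $M'$ exchanged. Then $U(M')\lesssim U(M)$, with a constant that depends only on $C$.
\end{lem}
\begin{proof}
Number the vertices $1,\ldots,n$ along the path and write $c_i=c(i,i+1)$. For every function $f$,
\[
c'_i(f(i)-f(i+1))^2\leq Cc_i(f(i)-f(i+1))^2+2C\big(\kappa(i)f(i)^2+\kappa(i+1)f(i+1)^2\big).
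\]
Hence the energies of $M$ and $M'$, restricted to any subpath, agree within a factor $5C$. In particular $g'(y,y)\leq5Cg(y,y)$.

Let $d_i$ be the least energy on the subpath $1,\ldots,i$ of a function with $f(i)=1$. Then $d_i\geq\kappa(i)$, and $d_i,d_i'$ agree within a factor $5C$. Put $q_i=d_i/(d_i+c_i)$. Since $d'_i+c'_i\leq6C(d_i+c_i)$, we have $q'_i\geq q_i/(30C^2)$.

In the trace on $\{i,\ldots,n\}$, the vertex $i$ has killing $d_i$ and a single neighbor. So $g(i,y)=(1-q_i)g(i+1,y)$ for $i<y$, and therefore
\[
g(x,y)=g(y,y)\prod_{x\leq i<y}(1-q_i)\qquad\text{for }x\leq y.
\]
The same formula holds in $M'$.

Fix $x$, and let $I_j$ be the set of those $y\geq x$ for which $\lfloor2\sum_{x\leq i<y}q_i\rfloor=j$. If $I_j$ is nonempty and $y_j$ is its first element, then $g(y_j,y)\geq g(y,y)/2$ for all $y\in I_j$. Hence $\sum_{y\in I_j}m(y)g(y,y)\leq2U(M)$. On the other hand, $g'(x,y)\leq5Ce^{-j/(60C^2)}g(y,y)$ for $y\in I_j$. Summing over $j$ gives $\sum_{y\geq x}g'(x,y)m(y)\lesssim U(M)$. The sum over $y\leq x$ is symmetric.
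\end{proof}

\subsection{Using the excluded minors}
Each of the two excluded graphs bounds one feature of the block structure. A \emph{chain} in $G$ is a sequence of distinct blocks $B_1,\ldots,B_n$ of $G$ together with distinct vertices $z_0,\ldots,z_n$ such that $z_{i-1},z_i\in B_i$. Any two distinct vertices of a connected graph are the ends $z_0,z_n$ of a chain. A block is \emph{wild} if it has an $\Fan_{4t}$ minor.

\begin{lem}\label{lem:wild}
If $G$ has no $\Ch_t$ minor, then every chain has fewer than $2t$ wild blocks.
\end{lem}
\begin{proof}
Let $a,b$ be distinct vertices of a wild block. We claim that, possibly after swapping $a$ and $b$, the block contains a connected set $X\ni b$ and a path that starts at $a$, avoids $X$, and has $t$ vertices adjacent to $X$.

The fan minor gives a path $Q$, a tree $R$ disjoint from $Q$, and $4t$ \emph{marked} vertices of $Q$, each with a chosen edge to $R$. We may assume that both ends of $Q$ are marked and that every leaf of $R$ is incident with a chosen edge. The block is $2$-connected, so it has two disjoint paths from $\{a,b\}$ to $Q\cup R$. Contracting them, we may assume that $a,b\in Q\cup R$. Up to symmetry there are three cases.
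\begin{itemize}
\item If $a\in Q$ and $b\in R$, take $X=R$. Follow $Q$ from $a$ in the direction with more marked vertices.
\item If $a,b\in Q$, then by symmetry the component $Q_a$ of $Q-b$ containing $a$ has at least $2t$ marked vertices. Take $X=R\cup(Q-Q_a)$, and follow $Q_a$ from $a$ in the direction with more marked vertices.
\item If $a,b\in R$, delete an edge of $R$ to split it into trees $R_a\ni a$ and $R_b\ni b$. Both are incident with chosen edges, and by symmetry $R_b$ is incident with at least $2t$ of them. Take $X=R_b$. Go from $a$ through $R_a$ to $Q$, and follow $Q$ in the direction with more neighbors of $R_b$.
\end{itemize}
This proves the claim. So every wild block $B_i$ of a chain has an $\Fan_t$ minor in which the hub contains one of $z_{i-1},z_i$ and $v_1$ contains the other. Among $2t$ wild blocks, $t$ would have the hub on the same side. Contracting the other blocks would give a $\Ch_t$ minor.
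\end{proof}

Let now $N$ be an $r$-anchored network with a connected graph $G$, and fix a root $z\in V(G)$. A \emph{branch} is a component of $G-v$ that does not contain $z$, for some vertex $v$. We call $v$ the \emph{foot} of the branch, and allow $v=z$. Any two branches are disjoint or nested.

The \emph{height} $\eta(D)$ of a branch $D$ is the largest $p$ such that $D$ contains a minor model of the complete binary tree of height $p$ with the following properties: the set representing the root is adjacent to the foot, and every set representing a leaf contains a vertex with positive killing. If $D$ has no killing, then $\eta(D)=-1$.

\begin{lem}\label{lem:height}
Every branch $D$ has $\eta(D)<rt$. If $\eta(D)\geq0$, then there is $y\in D$ such that every branch contained in $D-y$ has height smaller than $\eta(D)$.
\end{lem}
\begin{proof}
For the first part we use a folklore argument. Color each leaf of a model by an adjacent vertex of the set $R$ that anchors $N$. For a node of the binary tree and a color $i$, let $a_i$ be one plus the largest height of a subdivided complete binary tree below this node whose leaves are leaves of color $i$. Put $a_i=0$ if the color does not occur. The sum $\sum_ia_i$ at a node exceeds the smaller of the sums at its children. Indeed, if the children have different vectors $(a_i)$, then we take the coordinatewise maximum, and otherwise every positive coordinate grows. So a model of height $rt$ has some $a_i>t$ at the root. This gives an $\Ap_t$ minor in $G^+$, a contradiction.

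For the second part, note that removing one or two disjoint proper subbranches from $D$ leaves a connected set that contains their feet and is adjacent to the foot of $D$. Hence subbranches of $D$ have height at most $\eta(D)$, and no two disjoint ones have height equal to $\eta(D)$. So the subbranches of height $\eta(D)$, including $D$, are nested. Take $y$ in the smallest one.
\end{proof}

\subsection{Completing the proof of the Exit Time Lemma}

\begin{proof}[Proof of the Exit Time Lemma]
We proceed by induction on $d$, for all $r$ and $K$ simultaneously. For $d=0$ the network is empty. Let $d\geq1$. Components can be treated separately, so we assume that the graph $G$ of $N$ is connected. We first deal with chains.

\begin{clm}\label{cl:chain}
Let $B_1,\ldots,B_n$ and $z_0,\ldots,z_n$ form a chain in $G$. Let $M$ be an $(r+1)$-anchored network with graph $(B_1\cup\dots\cup B_n)-z_0$, and let $M'$ be a $K'$-perturbation of $M$. Then $U(M')\lesssim U(M)$, with a constant that may also depend on $K'$.
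\end{clm}
\begin{proof}
Let $Z$ consist of those $z_i$, $i\geq1$, that lie in wild blocks of the chain. By Lemma~\ref{lem:wild} we have $|Z|\leq4t$. By the Grounding Lemma and~\eqref{eq:split}, it suffices to show $U(M_1')\lesssim U(M_1)$ for every component $M_1$ of $M-Z$. Let $Y$ be the set of those $z_i$ that lie in $M_1$.

Every component of $M_1-Y$ lies within one block $B_i$, and it is $(r+3)$-anchored. Grounding the uniquely colored vertex of $B_i$, if it is present, leaves a graph colored with $d-1$ colors. By the induction hypothesis and the Grounding Lemma,
\[
U(M_1'-Y)\lesssim U(M_1-Y)\leq U(M_1).
\]
If $Y$ is empty, we are done. Otherwise $Y=\{z_a,z_{a+1},\ldots,z_b\}$ for some $a\leq b$, and the blocks $B_{a+1},\ldots,B_b$ are not wild. Thus the Reduction Lemma applies to $M_1$ and $Y$, with $s=4t$, and the trace $M_1|Y$ lives on the path $z_a\ldots z_b$. By~\eqref{eq:close} and the Path Lemma, the first term on the right of~\eqref{eq:reduce} is $\lesssim U(M_1|Y)\leq U(M_1)$. The second term was bounded above.
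\end{proof}

Fix a root $z$ of $G$. For a branch $D$, let $N_D$ be obtained from $N$ by grounding all vertices outside $D$. We show by induction on $\eta(D)$ that $U(N'_D)\lesssim U(N_D)$. By Lemma~\ref{lem:height} this induction has bounded depth. It implies the lemma, by the Grounding Lemma for $\{z\}$, because the components of $G-z$ are branches.

Let $v$ be the foot of $D$. For $y\in D$, consider the chain from $v$ to $y$, and let $Z_y$ be the set of vertices of its blocks other than $v$. Every component of $D-Z_y$ is a branch with foot in $Z_y$. Hence the trace $N_D|Z_y$ has graph $G[Z_y]$, with unchanged conductances. This trace is $(r+1)$-anchored: in $G^+$, contract each of these branches onto its foot, add $v$ to $R$, and delete the vertices of $G$ outside $D\cup\{v\}$.

Suppose first that $\eta(D)=-1$, and take any $y\in D$. The components of $D-Z_y$ have no killing, so taking the trace only moves the mass of each of them to its foot. Thus $N'_D|Z_y$ is a $K$-perturbation of $N_D|Z_y$. By Claim~\ref{cl:chain},
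\[
u_{N'_D}(y)\leq U(N'_D|Z_y)\lesssim U(N_D|Z_y)\leq U(N_D).
\]
As $y$ was arbitrary, this case is complete.

Suppose now that $\eta(D)\geq0$, and take $y$ from Lemma~\ref{lem:height}. All components of $D-Z_y$ have smaller height, so
\[
U(N'_D-Z_y)\lesssim U(N_D-Z_y)\leq U(N_D).
\]
Apply the Reduction Lemma to $N_D$ and $Z_y$. By~\eqref{eq:close} and its converse, the network $M'$ defined there is a bounded perturbation of $N_D|Z_y$. Claim~\ref{cl:chain} gives $U(M')\lesssim U(N_D)$, and~\eqref{eq:reduce} yields $U(N'_D)\lesssim U(N_D)$.
\end{proof}

\section{Proof of the Reduction Lemma}\label{sec:reduction}

We first show that, in the absence of killing and of large fans, every single entry of the Green function is robust. We then put the killing back.

\subsection{Graphs without large fans}
The next lemma is a variant of the fact that a $3$-connected graph with a long path has a large wheel minor, cf.~\cite{OOT93}.

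\begin{lem}\label{lem:short}
Let $G$ have no $\Fan_s$ minor, and let $Z\subseteq V(G)$. Suppose that $G-Z$ has a block-centered coloring with $d$ colors, and that every nonempty connected vertex set of $G-Z$ has at least three neighbors in $G$. Then the length of paths in $G-Z$ is bounded in terms of $s$, $d$ and $|Z|$.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. A path in $G-Z$ with at least one edge traverses a chain $B_1,\ldots,B_n$ of $G-Z$, with vertices $z_0,\ldots,z_n$.

We first bound $n$. For even $i$ with $2\leq i\leq n-2$, let $A_i$ be the component of $G-Z-\{z_{i-1},z_{i+1}\}$ that contains $z_i$. The sets $A_i\cup\{z_{i+1}\}$ are connected and disjoint, and consecutive ones are adjacent. Each $A_i$ has three neighbors, so it has a neighbor in $Z$. A vertex of $Z$ adjacent to $s$ of these sets would give an $\Fan_s$ minor. Hence $n\leq2s|Z|+3$.

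It remains to bound the length of paths in one block $B$ of $G-Z$. Contract every component of $G-Z-V(B)$ that has a neighbor in $B$ onto this neighbor, which is unique, and delete the other components. Every nonempty connected subset of $B$ still has at least three neighbors. Add the uniquely colored vertex $w$ of $B$ to $Z$ and apply the induction hypothesis. This bounds the length of paths in $B-w$, and hence in $B$.
\end{proof}

\begin{lem}[Fan Lemma]
For all $s,K$ there is $C_1$ such that the following holds. Let $N$ be a network without killing on a connected graph with no $\Fan_s$ minor, let $N'$ be a $K$-perturbation of $N$, and let $a\neq b$ be vertices. Then the Green functions of $N-\{a,b\}$ and $N'-\{a,b\}$ agree entrywise within a factor $C_1$. So do the functions $h_a$ and $h_a'$ defined with respect to $\{a,b\}$.
\end{lem}
\begin{proof}
Let $g$ be the Green function of $N-\{a,b\}$. For distinct $x,y\notin\{a,b\}$ we have
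\[
h_a(y)=\frac{c_Y(ya)}{c_Y(ya)+c_Y(yb)},\qquad
\frac{g(x,y)}{g(y,y)}=\frac{c_Z(xy)}{c_Z(xa)+c_Z(xb)+c_Z(xy)},
\]
where $Y=\{a,b,y\}$ and $Z=\{a,b,x,y\}$. The entry $g(y,y)$ changes by a factor of at most $K$. So it suffices to prove that for every set $Z$ with $1\leq|Z|\leq4$, the conductances of $N|Z$ and $N'|Z$ agree within a bounded factor. We take the trace in stages.

As long as there is a nonempty connected set $A$, disjoint from $Z$, with at most two neighbors, take the trace on the complement of $A$. If $A$ has two neighbors, this adds between them a conductance equal to a minimum of energies. Otherwise it adds nothing. So the conductances still agree within the factor $K$, and the graph remains a connected minor of the original one.

When no such $A$ is left, Theorem~\ref{thm:ladder} and Lemma~\ref{lem:short} show that paths avoiding $Z$ have bounded length. A depth-first spanning forest of the graph without $Z$ therefore has bounded depth, and every edge avoiding $Z$ joins a vertex to its ancestor. The deepest vertices are pairwise nonadjacent, and we remove them all at once. Each removed vertex $v$ adds $c(vx)c(vy)/\sum_wc(vw)$ to the conductance of the pair $xy$. Thus conductances that agreed within a factor $K'$ now agree within $(K')^3$. Edges avoiding $Z$ still join vertices to their ancestors, so after a bounded number of such rounds only $Z$ remains.
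\end{proof}

\subsection{Completing the proof of the Reduction Lemma}

\begin{proof}[Proof of the Reduction Lemma]
Put $T=U(N'-Z)$. Besides~\eqref{eq:close}, we shall prove
\begin{equation}\label{eq:mass}
m'_Z(a)\lesssim m_Z(a)+T\kappa_Z(a)\qquad\text{for all }a\in Z.
\end{equation}
This suffices. The converse of~\eqref{eq:close} follows by symmetry, so~\eqref{eq:mass} gives $m'_Z\lesssim m_Z+T\kappa'_Z$. The Green function of $N'|Z$ maps $\kappa'_Z$ to the constant $1$. Hence $U(N'|Z)\lesssim U(M')+T$, and~\eqref{eq:reduce} follows from~\eqref{eq:split}.

The components of $G-Z$ contribute additively to the trace, so we may consider one component $P$ with a neighbor $a$. From now on all inner products are taken over $P$. The contributions of $P$ to $\kappa_Z(a)$ and $m_Z(a)$ are
\[
\kappa_a=\ip{\kappa}{h_a}\qquad\text{and}\qquad\mu_a=\ip{m}{h_a}.
\]
We need to show $\kappa'_a\lesssim\kappa_a$ and $\mu'_a\lesssim\mu_a+T\kappa_a$, and to bound the contribution to the conductances. Let $\En$ denote the part of the energy that comes from the killing in $P$ and the edges incident with $P$.

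\medskip
\noindent\emph{Case 1: $a$ is the only neighbor of $P$.}
Here $P$ contributes no conductance, and $\kappa_a=\En(h_a)$ is the least energy of a function with value $1$ at $a$. So $\kappa'_a\leq K\kappa_a$. Lemma~\ref{lem:variance}, applied to the piece formed by $P$ and $a$, gives
\[
\mu'_a\leq\ip{m}{(h'_a)^2}+2T\kappa'_a\leq2\mu_a+2\ip{m}{(h_a-h'_a)^2}+2KT\kappa_a .
\]
The function $h_a-h'_a$ vanishes at $a$, and $h'_a$ minimizes $\En'$. Using $\Lambda(N'-Z)\leq T$, we get
\[
\ip{m}{(h_a-h'_a)^2}\leq T\,\En'(h_a-h'_a)=T\big(\En'(h_a)-\En'(h'_a)\big)\leq KT\kappa_a .
\]
Hence $\mu'_a\leq2\mu_a+4KT\kappa_a$.

\medskip
\noindent\emph{Case 2: $P$ has two neighbors $a$ and $b$.}
Let $\gamma$ be the contribution of $P$ to $c_Z(ab)$. The least energy of a function with values $1$ at $a$ and $0$ at $b$ is $\gamma+\kappa_a$. Therefore $\gamma'\leq K(\gamma+\kappa_a)$, as required in~\eqref{eq:close}.

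Let $g$ be the Green function of $N-Z$ on $P$. Then $h_a=g\,c(a\,\cdot)$ on $P$, where $c(a\,\cdot)$ is the function $y\mapsto c(ay)$. Put $k=g\kappa$, where $\kappa$ is the original killing on $P$, not including the edges to $a$ and $b$. This is the probability of being killed before reaching $a$ or $b$.

Let $g_0$ and $h_0$ be what $g$ and $h_a$ become when $\kappa$ is set to zero on $P$. By the Fan Lemma, $g_0$ and $g_0'$ agree within the factor $C_1$, and so do $h_0$ and $h_0'$. Viewing $\kappa$ as a diagonal matrix, we have the resolvent identities
\[
g_0=g+g_0\kappa g=g+g\kappa g_0 .
\]
They give $h_0=h_a+g_0(\kappa h_a)$. So for every function $\nu\geq0$ on $P$,
\begin{equation}\label{eq:resolvent}
\ip{\nu}{h_0}=\ip{\nu}{h_a}+\ip{g_0\nu}{\kappa h_a}.
\end{equation}
Combining this with the Fan Lemma, we obtain
\begin{equation}\label{eq:test}
\ip{\nu}{h'_0}\leq C_1\ip{\nu}{h_a}+C_1^2\,\kappa_a\max g'_0\nu .
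\end{equation}
We use this inequality twice.

To bound $\kappa'_a$, take $\nu=\kappa'(1-k')$. The first resolvent identity gives $g'_0\nu=k'\leq1$. By~\eqref{eq:resolvent} for $N'$,
\[
\ip{\nu}{h'_0}=\ip{\kappa'(1-k')}{h'_a}+\ip{k'}{\kappa'h'_a}=\kappa'_a .
\]
Since $0\leq\nu\leq K\kappa$, inequality~\eqref{eq:test} yields $\kappa'_a\leq(C_1K+C_1^2)\kappa_a$.

To bound $\mu'_a$, write $m=m_1+m_2$ on $P$, where $m_1$ is supported on $\{k'\leq1/2\}$ and $m_2$ on $\{k'>1/2\}$. The second resolvent identity gives
\[
g'_0m_1\leq T+k'\cdot\max g'_0m_1 .
\]
Unless $m_1=0$, the maximum principle shows that $\max g'_0m_1$ is attained on the support of $m_1$. Hence $\max g'_0m_1\leq2T$, and by~\eqref{eq:test},
\[
\ip{m_1}{h'_a}\leq\ip{m_1}{h'_0}\leq C_1\mu_a+2C_1^2T\kappa_a .
\]
On the support of $m_2$ we have $g'm_2\leq T\leq2Tk'$. At the other vertices of $P$, the Laplacian of $N'-Z$ maps $2Tk'-g'm_2$ to $2T\kappa'\geq0$. By the maximum principle, $g'm_2\leq2Tk'$ on all of $P$. Therefore
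\[
\ip{m_2}{h'_a}=\ip{g'm_2}{c'(a\,\cdot)}\leq2T\ip{k'}{c'(a\,\cdot)}=2T\kappa'_a\lesssim T\kappa_a .
\]
Adding the two estimates gives $\mu'_a\lesssim\mu_a+T\kappa_a$.
\end{proof}

This completes the proof of the Exit Time Lemma, and hence of the ``if'' part of Theorem~\ref{thm:main}.

\section{The two obstructions}\label{sec:examples}

If a minor-closed class contains $\Ap_t$ or $\Ch_t$ for every $t$, then it contains all apex trees or all fan chains. For each family we construct weightings $c_1,c_2$, where $c_2$ is a $2$-perturbation of $c_1$, whose mixing times have unbounded ratio. This proves the ``only if'' part of Theorem~\ref{thm:main}. By Theorem~\ref{thm:PS} it suffices to compare the values of $\thit(c_\theta,1/4)$ for $\theta\in\{1,2\}$. If some vertex $z$ has $\pi(z)>3/4$, this value is $\max_x\Ex_x\tau_z$.

In both constructions the walk drifts through many stages, and in each stage it has a small chance of falling into a trap. This chance is a product of many factors, all of which are affected by the perturbation. For trees, this idea is due to Ding and Peres~\cite{DP13}, and it goes back to Benjamini~\cite{Ben91}.

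\subsection{Apex trees}
Let $n=2^j$ and consider $\Ap_n$, with apex $z$. For a large number $b$, give the edges from a vertex of depth $i<n$ to its left and right child the weights $\theta b^i$ and $b^i$. Give the edges at $z$ weight $b^n$. A vertex of depth $i$, where $j\leq i<n$, is a \emph{trap} if the last $j$ steps on the way to it from the root go left. Each trap gets loop weight $nb^i$. The loop at $z$ is so heavy that $\pi(z)>3/4$ for both values of $\theta$.

As $b\to\infty$, the transition probabilities outside $z$ converge to those of a walk that only descends. This walk turns left with probability $\theta/(\theta+1)$, and it waits on average $n/(\theta+1)$ additional steps in each trap. It reaches $z$ almost surely, so the expected hitting times converge too.

For $\theta=1$, the vertex reached after $i$ descents is a trap with probability at most $2^{-\min(i,j)}$, wherever the walk starts. So it meets at most $3$ traps on average, and $\max_x\Ex_x\tau_z=O(n)$. For $\theta=2$, the walk from the root meets $(n-j)(2/3)^j$ traps on average, and it needs time $\Omega(n(4/3)^j)$. The ratio is unbounded.

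\subsection{Fan chains}
Consider $\Fan_n$ with conductance $1$ on the path and $\theta$ on the spokes. Let $\rho_\theta<1$ be the solution of $\rho+1/\rho=2+\theta$. The function that equals $1$ at $v_1$, vanishes at the hub, and is harmonic elsewhere is
\[
\varphi_\theta(v_j)=\frac{\rho_\theta^{\,j-1}+\rho_\theta^{\,2n-j}}{1+\rho_\theta^{\,2n-1}},
\qquad\text{so that}\qquad\varphi_\theta(v_n)=\Theta(\rho_\theta^{\,n}).
\]
Here $\rho_1=(3-\sqrt5)/2$ and $\rho_2=2-\sqrt3$, and one checks that $\rho_1>\rho_2^{0.74}$. Put $\ell=\lceil\rho_2^{-n}\rceil$. Then
\begin{equation}\label{eq:rho}
\ell\rho_2^{\,n}=\Theta(1)\qquad\text{and}\qquad\ell\rho_1^{\,n}=\Omega(\ell^{0.26}).
\end{equation}

Take $\Ch_{n,\ell}$, and let $z_{i-1}$ and $z_i$ be the vertex $v_1$ and the hub of the $i$-th fan. Let $T=n\ell$. In the $i$-th fan, give the path edges weight $\ell^i$, the spokes weight $\theta\ell^i$, and the vertex $v_n$ loop weight $T\ell^i$. The loop at $z_\ell$ is so heavy that $\pi(z_\ell)>3/4$ for both values of $\theta$.

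Let $R_i$ be the effective resistance between $z_{i-1}$ and $z_i$. Let $h$ be the function that equals $1$ up to $z_{i-1}$, vanishes from $z_i$ on, and is harmonic in between. With $z_i$ grounded, the Green function at $z_{i-1}$ is $R_ih$, so
\begin{equation}\label{eq:cross}
\Ex_{z_{i-1}}\tau_{z_i}=R_i\,\ip{m}{h}.
\end{equation}
We have $R_i=\Theta(\ell^{-i})$. The loop of the $i$-th fan contributes $\Theta(T\rho_\theta^n)$ to~\eqref{eq:cross}. The earlier loops contribute $O(T/\ell)$, and the edges contribute $O(n)=O(T/\ell)$. A walk started inside the $i$-th fan hits $\{z_{i-1},z_i\}$ in expected time $O(T)$, because the interior has mass $O(T\ell^i)$ and each of its vertices has resistance at most $\ell^{-i}$ to $z_i$. Summing over $i$, we get
\begin{equation}\label{eq:total}
\thit(c_\theta,1/4)=\Theta(T\ell\rho_\theta^{\,n})+O(T).
\end{equation}
By~\eqref{eq:rho}, the ratio of the values for $\theta=1$ and $\theta=2$ is $\Omega(\ell^{0.26})$. This completes the proof of Theorem~\ref{thm:main}.

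\subsection{Removing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We simulate the previous construction, using long paths for resistances and combs for loops. A \emph{comb} of order $k$ is a $k$-vertex path, the spine, with a pendant path of $k-1$ further vertices at each of its vertices. It has $k^2$ vertices and diameter $O(k)$, and we always attach it by an edge to one end of its spine.

Keep $n$ and $\ell$ as above, and now put $L_i=n\ell^{3\ell-i}$ and $T=nL_1^2$. Note that $L_i\leq T\leq L_i^3$ for all $1\leq i\leq\ell$. The $i$-th stage of $G$ is obtained from $\Fan_n$ as follows. Replace the hub by a path $w_1\ldots w_n$, with $w_j$ as the end of the spoke at $v_j$. Replace each spoke, and each edge $v_jv_{j+1}$, by a path of length $L_i$. Attach to $v_n$ a comb with $\Theta(T/L_i)$ vertices. Let $z_{i-1}$ be the vertex $v_1$ of this stage, and join $w_n$ to $z_i$, where $z_\ell$ is a new vertex.

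In $c_\theta$, the edges of the subdivided spokes have weight $\theta$, all other edges have weight $1$, and all loop weights are $0$. The total mass so far is $O(T/L_\ell)$. Attach to $z_\ell$ a final comb with $\Theta(T/L_\ell)$ vertices, large enough to have stationary measure above $3/4$ for both values of $\theta$.

The graph $G$ is planar, and it has maximum degree $3$ and treewidth $2$. Sweeping the subdivided ladders and the combs in order gives a path decomposition of width $3$. Moreover, $\log|V(G)|=O(\ell\log\ell)$.

Formula~\eqref{eq:cross} applies, now with $R_i=\Theta(L_i)$. The total current of $h$ is at most $3/L_i$, so $h(w_j)\leq3n/L_i$ for all $j$. By the maximum principle,
\[
0\leq h(v_n)-\varphi_\theta(v_n)\leq3n/L_i=O(\rho_2^{\,n}).
\]
The function $h$ is constant on the comb at $v_n$, so this comb contributes $\Theta(T\rho_\theta^n)$ to~\eqref{eq:cross}. The earlier combs contribute $O(T/\ell)$. The remaining vertices have mass $O(nL_1)$ and contribute $O(nL_1L_i)$, which sums over $i$ to $O(T)$.

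The $i$-th stage has mass $O(T/L_i)$, and each of its vertices is at distance $O(L_i)$ from $z_i$, because $T\leq L_i^3$. So a walk started in it hits $\{z_{i-1},z_i\}$ in expected time $O(T)$. Likewise, $G$ has total mass $O(T/L_\ell)$ and the final comb has diameter $O(L_\ell)$. So the walk moves between any two vertices of the final comb and $z_\ell$ in expected time $O(T)$.

Every set of measure at least $1/4$ meets the final comb, and the final comb is itself such a set. Hence~\eqref{eq:total} holds again. By~\eqref{eq:rho} and Theorem~\ref{thm:PS} we get $\tmix(c_1)/\tmix(c_2)=\Omega(\ell^{0.26})$, which exceeds $(\log|V(G)|)^{1/4}$ for large $n$.
\end{proof}

\section{Conclusions}

We showed that apex trees and fan chains are the only minors that obstruct the robustness of mixing times. In particular, a minor-closed class that is robust for $K=2$ is robust for all $K$.

Our classification concerns arbitrary weightings. One can also ask for which minor-closed classes the mixing time of the \emph{simple} random walk is robust. Theorem~\ref{thm:main} gives a sufficient condition and Theorem~\ref{thm:simple} gives an obstruction, but the condition is not necessary: ladders with unit weights are robust by~\cite{AR18}. We leave this variant open.

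Another question is quantitative. The exponent $1/4$ in Theorem~\ref{thm:simple} was not optimized, and we do not know whether graphs of bounded degree and bounded pathwidth can attain the factor $\log n$ of~\cite{HP18}.

\end{document}
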